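# Exact Localization Exponents for Quasi-1D Strips in a Weak Random Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the weak-disorder behavior of the localization length, $\xi\propto w^{-\eta}$, for strips with random magnetic phases of size $w$. The result is proved for every width $M\ge2$ and every real energy. Moving into the band, the exponents are $\eta=0,1,4,1,2,1,2,\dots$, so the value $4/3$ predicted by Rutman, Feingold and Avishai at the internal band edges must be replaced by $1$. We obtain closed-form amplitudes for one and two open channels, and both scaling functions of the external edge. At each internal edge we identify the scaling function, prove that it is positive and derive an exact sum rule.

## 1. Introduction

Random magnetic fields arise in the composite-fermion description of the half-filled Landau level, and their localization properties are often studied on long strips. Rutman, Feingold and Avishai [1] treated such strips at weak disorder, using the expansion of Derrida, Mecheri and Pichard [2] and following work of Avishai and Luck on a ladder of wires [3]. For the successive energy ranges and band edges they predicted

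$$\eta=0,\ 1,\ 4,\ 4/3,\ 2,\ 4/3,\ 2,\dots \tag{1}$$

Their expansion diverges at the band edges and whenever two channels are open. They regarded their exponents as correct but their scaling functions as quantitatively wrong, and left the regularization of the expansion as the main open problem.

Later rigorous work mostly concerns other kinds of disorder. The band edge of a single chain is well understood [4,5]. Schulz-Baldes [6] bounded the smallest Lyapounov exponent of the Anderson strip away from resonances and band edges. Sadel and Schulz-Baldes [7] obtained asymptotics under a coupling hypothesis when all channels are open. Sadel and Virág [8] removed closed channels by a Schur complement and found a diffusion limit for samples of length $O(w^{-2})$. Recently, an exact Lyapounov spectrum [9] and gap estimates [10] were obtained for isotropic matrix potentials. To our knowledge, none of this work decides Eq. (1). In particular, it does not treat an internal band edge, where a Jordan block is coupled to open channels.

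The purpose of this work is to prove the correct version of Eq. (1), including the amplitudes. The reason for the correction is simple. To first order, a magnetic field does not couple a channel to itself. A channel with small wave number $k$ mixes with the other open channels over a length $k/w^2$, and this matches its wavelength at $k\sim w$.

In Section 2 we define the model and state the results. Section 3 reduces the problem to linear diffusions, which are analyzed in Section 4. Section 5 compares the case of two wires with Ref. 1, and Section 6 contains our conclusions.

## 2. The Model

The wave function on column $n$, $\psi_n\in\mathbb C^M$, satisfies $\psi_{n+1}+\psi_{n-1}+h_n\psi_n=E\psi_n$. The transverse Hamiltonian and the transfer matrix are

$$h_n=\sum_{m=1}^{M-1}e^{iw\omega_{n,m}}|m\rangle\langle m+1|+{\rm h.c.},\qquad T_n=\begin{pmatrix}E-h_n&-1\\1&0\end{pmatrix}. \tag{2}$$

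The $\omega_{n,m}$ are independent, with a common bounded, even distribution of variance one and fourth moment $m_4$.

Current conservation reads $T_n^\dagger JT_n=J$, with $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. The Lyapounov exponents $\gamma_1\ge\dots\ge\gamma_{2M}$ are therefore symmetric about zero, and $\xi=1/\gamma_M$. With $\Theta={\rm diag}((-1)^m)\oplus{\rm diag}(-(-1)^m)$ we have

$$\Theta T_n(E)\Theta=-T_n(-E), \tag{3}$$

so it suffices to take $E\ge0$.

The ordered transverse Hamiltonian $h^0$ has eigenvectors and eigenvalues

$$\phi_j(m)=\sqrt{\tfrac2{M+1}}\sin\tfrac{\pi jm}{M+1},\qquad \mu_j=2\cos\tfrac{\pi j}{M+1}.$$

The band edges are $E_j=2+\mu_j$ for $j\le M$, and we put $E_{M+1}=0$. Let $d_j=E-\mu_j$. Channel $j$ is *open* if $E<E_j$, and then $d_j=2\cos k_j$ with $0<k_j<\pi$. It is *closed* if $E>E_j$, and then $d_j=\lambda_j+\lambda_j^{-1}$ with $\lambda_j>1$. For a closed channel put $g_j=(d_j^2-4)^{-1/2}$.

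The channels are coupled through

$$K_{jk}(m)=\phi_j(m)\phi_k(m+1)-\phi_j(m+1)\phi_k(m),\qquad \sigma_{jk}^2=\sum_mK_{jk}(m)^2 .$$

Note that $K_{jj}=0$, while $K_{jk}(1)=(\mu_k-\mu_j)\phi_j(1)\phi_k(1)\ne0$ for $j\ne k$. With $h$ running over the closed channels, define

$$\Delta_{jk}=-\tfrac12\mu_j\delta_{jk}+\sum_hg_h\sum_mK_{jh}(m)K_{kh}(m). \tag{4}$$

For $E_2<E\le E_1$, let $G_r(m,m')=\sum_{h\ge2}g_h\lambda_h^{-r}K_{1h}(m)K_{1h}(m')$ and

$$\Omega=(m_4-1)\sum_m\big[G_0(m,m)-\phi_1(m)\phi_1(m+1)\big]^2+2\sum_{m\ne m'}G_0(m,m')^2+4\sum_{r\ge1}\sum_{m,m'}G_r(m,m')^2 . \tag{5}$$

Since $G_1(1,1)>0$, we have $\Omega>0$.

**Theorem 1.** *Fix $M\ge2$ and $E\ge0$. If $E=0$ and $M$ is odd, then $\gamma_M=0$. In all other cases $C(E)=\lim_{w\to0}\gamma_M/w^\eta$ exists and satisfies $0<C(E)<\infty$, with*

| Energy | $\eta$ | $C(E)$ |
|---|---|---|
| $E>E_1$ | 0 | $\log\lambda_1$ |
| $E=E_1$ | 1 | $\sqrt{-\Delta_{11}}$ |
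| $E_2<E<E_1$ | 4 | $\Omega/(8\sin^2k_1)$ |
| $E=E_\ell$, $2\le\ell\le M$ | 1 | $f_\ell(0)$ of Theorem 2 |
| $E_3<E<E_2$ | 2 | $(1-\frac2\pi)\,\sigma_{12}^2/(4\sin k_1\sin k_2)$ |
| all other energies | 2 | smallest positive exponent of the diffusion of Section 4.1 |

*The single point $M=3$, $E=1/\sqrt2$ belongs to the last line instead of the fifth.*

**Theorem 2.** *Evaluate $\Delta$, $\Omega$ and the $k_j$ at the band edge in question, and let $w\to0$.*

*(a) If $E=E_1+xw^2$, then $\gamma_M/w\to\sqrt{\max(x-\Delta_{11},0)}$.*

*(b) If $E=E_1+\Delta_{11}w^2+yw^{8/3}$, then*

$$\frac{\gamma_M}{w^{4/3}}\to\Big(\frac\Omega2\Big)^{1/3}\frac{{\rm Ai}(z){\rm Ai}'(z)+{\rm Bi}(z){\rm Bi}'(z)}{{\rm Ai}(z)^2+{\rm Bi}(z)^2},\qquad z=\Big(\frac2\Omega\Big)^{2/3}y. \tag{6}$$

*(c) If $2\le\ell\le M$ and $E=E_\ell+xw^2$, then $\gamma_{M-\ell+j}/w\to\Gamma_j$ for $1\le j\le\ell$. Here $\Gamma_1>\dots>\Gamma_\ell>0$ are the positive exponents of Eq. (18). Their sum is*

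$$\sum_{j=1}^\ell\Gamma_j={\rm Re}\sqrt{x-\Delta_{\ell\ell}+i\sum_{j<\ell}\frac{\sigma_{j\ell}^2}{2\sin k_j}} . \tag{7}$$

*The scaling function of $1/\xi$ is $f_\ell(x)=\Gamma_\ell$.*

*(d) If $2\le\ell\le M$ and $w^2\ll E_\ell-E\ll1$, then $\gamma_M\sqrt{E_\ell-E}/w^2\to c_\ell>0$. In particular, $c_2=(1-\frac2\pi)\sigma_{12}^2/(4\sin k_1)$.*

## 3. The weak-disorder limit

We write $\mathbb E_n$ for the expectation conditioned on the columns up to $n$. A sequence $F_n=F(\omega_n,\omega_{n-1},\dots)$ has *short memory* if it is bounded by $C$ and changes by at most $C\theta^r$ when the columns up to $n-r$ are altered. The constants $C$ and $\theta<1$ must be independent of $w$. All remainders below are uniform in the disorder.

### 3.1 Elimination of the closed channels

In the channel basis, $h_n=h^0+wW(n)+w^2Q(n)+O(w^3)$, where

$$W_{jk}(n)=i\sum_m\omega_{n,m}K_{jk}(m),\qquad Q(n)=-\tfrac12\sum_m\omega_{n,m}^2\big(|m\rangle\langle m+1|+{\rm h.c.}\big).$$

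We use the notation

$$W^-=\begin{pmatrix}0&0\\W&0\end{pmatrix},\quad W^+=\begin{pmatrix}0&W\\0&0\end{pmatrix},\quad U_j=\begin{pmatrix}d_j&-1\\1&0\end{pmatrix},\quad\tau=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$

Let $E\to E_*$ as $w\to0$. The channels $j\le\ell$ that are not closed at $E_*$ will be called *central*, and $T_c=\bigoplus_{j\le\ell}U_j$. The following is a stationary form of the Schur complement reduction of Ref. 8.

**Lemma 1.** *For small $w$, the middle $2\ell$ exponents of $T_n$ are those of a stationary sequence*

$$A_n=T_c\big(1+wW(n)^-+w^2B^{(2)}_n+w^3B_n^{(3)}+\cdots\big).$$

*Here $W$ is restricted to the central channels, the series converges uniformly, and its coefficients have short memory. The $2\times2$ blocks of $B_n^{(2)}$ are*

$$\begin{aligned}(B^{(2)}_n)_{jk}={}&\Big[Q_{jk}(n)+\sum_{h>\ell}g_hW_{jh}(n)W_{hk}(n)\Big]\tau\\&+\sum_{r\ge1}\sum_{h>\ell}g_h\lambda_h^{-r}\Big[W_{jh}(n)W_{hk}(n-r)\,\tau U_k^{-r}+W_{jh}(n-r)W_{hk}(n)\,U_j^r\tau\Big].\end{aligned} \tag{8}$$

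*In particular $\mathbb E_{n-1}B_n^{(2)}=\Delta^-$, with $h>\ell$ in Eq. (4). Moreover, $A_n^\dagger J_{n+1}A_n=J_n$ for some $J_n=J+O(w)$.*

*Proof.* Write $T_n=T^0(1+V_n)$ with $V_n=(h_n-h^0)^-$. Split the space into the unstable, central and stable subspaces of $T^0$, in the order $u,c,s$. Let ${\rm Low}$ denote the lower unitriangular factor in the block LU decomposition, and consider

$$L_{n+1}=T^0\,{\rm Low}\big((1+V_n)L_n\big)\,(T^0)^{-1}.$$

At $w=0$ this acts on the strictly lower triangular matrix $L_n-1$ as conjugation by $T^0$, whose spectral radius on such matrices is less than one. In a suitable norm it is therefore a uniform contraction of a small ball, for all small complex $w$ and all $E$ near $E_*$.

Iterating from the remote past gives a stationary solution, analytic in $w$. By Cauchy's estimates its Taylor coefficients have short memory. To first order, $L_n-1$ is the strictly lower part of $\sum_{r\ge1}(T^0)^rV_{n-r}(T^0)^{-r}$.

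The matrix $L_{n+1}^{-1}T_nL_n$ is block upper triangular, so its Lyapounov spectrum is the union of those of its diagonal blocks. The exponents of the outer blocks stay away from zero, and those of the central block tend to zero. With $\hat V=L_n^{-1}V_nL_n$, the central block is

$$A_n=T_c\big[1+\hat V_{cc}-\hat V_{cu}(1+\hat V_{uu})^{-1}\hat V_{uc}\big].$$

Up to $O(w^3)$, the bracket equals $1+V_{cc}+V_{cs}L_{sc}-L_{cu}V_{uc}-V_{cu}V_{uc}$. The spectral projections of a closed channel obey $\tau P_h^s\tau=g_h\tau=-\tau P_h^u\tau$. Substitution gives Eq. (8).

Finally, the triangular dynamics conserves the bounded form $L_n^\dagger JL_n$. Backward in time, vectors in $u$ decay at a fixed exponential rate, while vectors in $u\oplus c$ grow at a rate $o(1)$ at most. These two spaces are therefore orthogonal for the form, and its $cc$ block is the required $J_n$. ∎

### 3.2 Convergence of the exponents

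A diffusion limit on finite samples does not by itself determine Lyapounov exponents. We use the following criterion.

**Lemma 2.** *Let $\varepsilon\to0$ with $w$, and let $A_n$ be a stationary function of the columns up to $n$, of the form*

$$A_n=R\big(1+\sqrt\varepsilon X_n+\varepsilon Y_n+o(\varepsilon)\big).$$

*Here $R$ is deterministic and unitary, $X_n$ and $Y_n$ have short memory, and $\mathbb E_{n-1}X_n=0$. All three may depend on $w$. Put $\tilde X_n=R^{1-n}X_nR^{n-1}$ and define $\tilde Y_n$ likewise. Suppose that, for every $t$,*

$$\varepsilon\sum_{n=1}^{\lfloor t/\varepsilon\rfloor}\mathbb E\tilde Y_n\to tY_*,\qquad\varepsilon\sum_{n=1}^{\lfloor t/\varepsilon\rfloor}{\rm Cov}(\tilde X_n)\to tC_*, \tag{9}$$

*where covariances refer to the real and imaginary parts of the entries. Let $\beta$ be a matrix Brownian motion of covariance $C_*$, and let $\Gamma_j$ be the exponents of the Itô equation*

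$$d\Phi=(Y_*dt+d\beta)\Phi,\qquad\Phi_0=1. \tag{10}$$

*Then $\limsup\varepsilon^{-1}\sum_{j\le p}\gamma_j(A)\le\sum_{j\le p}\Gamma_j$. The limit exists and equals the right side provided that*

$$t^{-1}\mathbb E\log\|\Lambda^p\Phi_tv\|\to\sum_{j\le p}\Gamma_j\quad(t\to\infty) \tag{11}$$

*uniformly over decomposable unit $p$-vectors $v$.*

*Proof.* Fix the columns $n\le0$ in any way, possibly depending on $w$. The matrix $\Phi^\varepsilon_t=R^{-N}A_N\cdots A_1$, with $N=\lfloor t/\varepsilon\rfloor$, is the product of the factors $1+\sqrt\varepsilon\tilde X_n+\varepsilon\tilde Y_n+o(\varepsilon)$.

By short memory, $\tilde Y_n$ and the conditional covariance of $\tilde X_n$ have exponentially decaying correlations. Their means differ from the unconditioned ones by $O(\theta^n)$. Their sums, multiplied by $\varepsilon$, therefore converge in $L^2$ to the limits in Eq. (9).

By the martingale central limit theorem, the sum of the increments converges in law, as a process, to $tY_*+\beta_t$. Its martingale part has bounded variance and the rest has bounded variation. Under these conditions the solutions of the linear equation converge as well [11], so $\Phi^\varepsilon_t\to\Phi_t$ in law.

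Each step multiplies the mean square Hilbert–Schmidt norms of $\Phi^\varepsilon$ and its inverse by at most $1+C\varepsilon$. Hence the logarithms of the norms are uniformly integrable. Since the fixed past was arbitrary and the set of $v$ is compact, $\mathbb E_0\log\|\Lambda^p\Phi_t^\varepsilon v\|$ converges uniformly in both.

Cutting a long product into blocks of length $N$ gives

$$\inf_{{\rm past},\,v}\mathbb E_0\log\|\Lambda^p\Phi_t^\varepsilon v\|\le N\sum_{j\le p}\gamma_j(A)\le\mathbb E\log\|\Lambda^p\Phi_t^\varepsilon\| .$$

Let $\varepsilon\to0$ and then $t\to\infty$. ∎

Let $\mathcal N$ be the real span of the values of $\beta$, and let $Y_\circ$ be the Stratonovich drift of Eq. (10). We have $Y_\circ=Y_*$ when $X_n^2=0$, which holds everywhere below except in Section 4.3.

**Lemma 3.** *Suppose that $\Phi_t$ lies in $G={\rm Sp}(2\ell,\mathbb R)$ or ${\rm SU}(\ell,\ell)$, and that the spaces $({\rm ad}\,Y_\circ)^r\mathcal N$, $r\ge0$, generate the Lie algebra of $G$. Then $\Gamma_1>\dots>\Gamma_\ell>0$, and Eq. (11) holds for $p\le\ell$ and complex $v$. For $G={\rm SL}(M,\mathbb C)$, the same hypothesis gives a simple spectrum and Eq. (11) for all $p$.*

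*Proof.* By the Stroock–Varadhan support theorem, the support of $\Phi_1$ contains $e^{(1-s)Y_\circ}e^Xe^{sY_\circ}$ for $X\in\mathcal N$ and $0\le s\le1$. The closed group it generates thus contains $e^{-sY_\circ}e^Xe^{sY_\circ}$, and so equals $G$.

We use two standard results for independent products with a finite logarithmic moment [12,13]. First, Zariski density in a real semisimple group places the Lyapounov vector in the interior of the Weyl chamber. This gives the strict inequalities. Second, in an irreducible representation the mean growth rate of a unit vector converges uniformly to the top exponent. This gives Eq. (11) for ${\rm SU}$ and ${\rm SL}$.

For ${\rm Sp}$, the space $\Lambda^p$ is the sum of its irreducible primitive part, which carries the exponent $\sum_{j\le p}\Gamma_j$, and the multiples of the symplectic bivector. By compactness, it suffices to show that a decomposable $v\ne0$ is not such a multiple.

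In a suitable symplectic basis, the plane of $v$ is spanned by $e_i,f_i$ for $i\le a$ and $e_i$ for $a<i\le a+b$. Since $2a+b\le\ell$, there are $a$ further pairs $e_i',f_i'$. The vectors $e_i+e_i'$, $f_i-f_i'$ for $i\le a$, and $f_i$ for $a<i\le a+b$, span an isotropic plane. The symplectic pairing with this plane vanishes on multiples of the bivector, but not on $v$. ∎

**Lemma 4.** *Suppose that Eq. (11) holds for $p=\ell$, and that $\Phi_t$ preserves $\sum_{j\le\ell}(|a_j|^2-|b_j|^2)$ in some coordinates. Let $\Xi_t$ be the determinant of its $aa$ block. Assume that*

$$d\Xi=\kappa\,\Xi\,dt+\sum_jF_j\,d\zeta_j,$$

*where the $\zeta_j$ are independent complex Brownian motions and the $F_j$ are fixed linear combinations of the $\ell\times\ell$ minors of the $a$ columns. Then $\sum_{j\le\ell}\Gamma_j={\rm Re}\,\kappa$.*

*Proof.* We have $\Phi_{aa}^\dagger\Phi_{aa}-\Phi_{ba}^\dagger\Phi_{ba}=1$. Hence $\Xi\ne0$, the matrix $\Phi_{ba}\Phi_{aa}^{-1}$ is a contraction, and all the minors are $O(|\Xi|)$. Since $d\zeta_jd\zeta_k=0$, the process $\log\Xi_t-\kappa t$ is a martingale. Apply Eq. (11) to the plane $b=0$. ∎

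## 4. The various energy ranges

For $E>E_1$ the eigenvalues of $T^0$ have distinct moduli, and invariant cones give $\gamma_M\to\log\lambda_1$.

In an open channel we put $s_j=\sin k_j$ and use the coordinates

$$q_j=s_j^{1/2}\psi_{n,j},\qquad p_j=s_j^{-1/2}(\psi_{n,j}\cos k_j-\psi_{n-1,j}),\qquad a_j,b_j=q_j\pm ip_j. \tag{12}$$

Then $U_j$ multiplies $a_j$ by $e^{-ik_j}$ and $b_j$ by $e^{ik_j}$. The matrix $1+W^-$ acts as

$$p_j\to p_j-\sum_kW_{jk}q_k/\sqrt{s_js_k}. \tag{13}$$

### 4.1 Three or more open channels, and the band center

Away from the band edges, Lemma 2 applies with $\varepsilon=w^2$, $R=T_c$, $X_n=W(n)^-$ and $Y_n=B_n^{(2)}$. The drift $Y_*$ is the average over $r$ of $T_c^{-r}\Delta^-T_c^r$, and $C_*$ is the average of the covariances of $T_c^{-r}W^-T_c^r$. These averages exist by almost periodicity. For the same reason, $\mathcal N$ is spanned by all the $T_c^{-r}W^-T_c^r$, $r\in\mathbb Z$. No nonresonance condition is needed.

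Let $\mathfrak g$ be the Lie algebra generated by $\mathcal N$. We compute it in the spirit of Ref. 13. Let $S$ be the space of Hermitian $B$ with $B^-\in\mathfrak g$. Since $T_cB^-T_c^{-1}=-B^+$, this condition is equivalent to $B^+\in\mathfrak g$. With $d={\rm diag}(d_j)$, direct multiplication gives

$$[[A^+,B^-],C^+]=(ABC+CBA)^+,\qquad[-T_cB^+T_c^{-1}-B^-,C^+]=(dBC+CBd)^+.$$

Hence

$$A,B,C\in S\ \Longrightarrow\ ABC+CBA\in S,\quad dBC+CBd\in S. \tag{14}$$

Let $\ell\ge3$ and $E>0$. We show in three steps that $S$ contains every Hermitian matrix.

*Step 1: $S$ contains a nonzero projection.* Put $v_m=(\phi_j(m))_{j\le\ell}$ and $\mu={\rm diag}(\mu_j)$. Then $\mu v_1=v_2$ and $\mu v_2=v_1+v_3$, and $v_1,v_2,v_3$ are independent.

Let $e=v_2/|v_2|$, and let $F$ be its orthogonal complement in the real span of these three vectors. The bonds $m=1,2$ show that $A=i(ef^T-fe^T)\in S$ for every unit $f\in F$. Here $P=A^2$ projects on the span of $e$ and $f$. Equation (14) gives successively $dP+Pd$, $AdA$ and $PdP$ as elements of $S$. Since

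$$AdA+PdP={\rm tr}(Pd)\,P,$$

it suffices to find $f$ with ${\rm tr}(Pd)\ne0$.

If there is none, the quadratic form of $\mu$ is scalar on $F$. Take $f=v_1-cv_2\in F$, where $c=v_1\cdot v_2/|v_2|^2$, and a nonzero $f'\in F$ orthogonal to $f$. Then $0=f'\cdot\mu f=-c\,f'\cdot v_3$, so $c=0$. But $v_1\cdot v_2=\sum_{j\le\ell}\mu_j\phi_j(1)^2$ is positive unless $\ell=M$. For $\ell=M$, the choice $f=v_1$ gives ${\rm tr}(Pd)=2E\ne0$, a contradiction.

*Step 2: $S$ contains the identity.* Now let $P$ project on the sum of the ranges of all nonnegative elements of $S$. By Eq. (14), $S$ is closed under odd polynomials, so $P\in S$. For $B\in S$, the matrix $BPB\in S$ is nonnegative, so $B$ preserves the range of $P$.

Taking $B=dP+Pd$ shows that $d$ preserves this range. The $d_j$ are distinct, so the range is spanned by channels. Since $K_{jk}(1)\ne0$ for all $j\ne k$, it follows that $P=1$.

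*Step 3.* By Eq. (14), $S$ now contains $d$ and is closed under anticommutators. It therefore contains each $|j\rangle\langle j|$. Triple products with $W$ give each $i(|j\rangle\langle k|-|k\rangle\langle j|)$. Anticommutators of these, using a third channel, give each $|j\rangle\langle k|+|k\rangle\langle j|$.

Thus $\mathfrak g={\rm su}(\ell,\ell)$, and Lemmas 1–3 give $\gamma_M/w^2\to\Gamma_\ell>0$.

At $E=0$, Eq. (3) shows that $T_n$ exchanges the two $M$-dimensional eigenspaces of $\Theta$. Products of even length have the same spectrum on both, as a shift by one column shows. This common spectrum is therefore symmetric about zero. For odd $M$ it contains zero, which is the known parity effect [14].

For even $M$, identify the eigenspace $\Theta=1$ with $\mathbb C^M$, using $\psi_n$ on the even sites and $\psi_{n-1}$ on the odd ones. The space $S$ contains $A=i(|m\rangle\langle m+1|-{\rm h.c.})$. As in Step 1, it also contains $A^2dA^2=-(|m\rangle\langle m+1|+{\rm h.c.})$. The corresponding $B^\pm$ restrict to all complex multiples of $|m\rangle\langle m+1|$ and $|m+1\rangle\langle m|$, and these generate ${\rm sl}(M,\mathbb C)$.

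The proof of Lemma 2, with $N$ even, applies to the restricted products. By Lemma 3 their limiting spectrum is simple. Being symmetric and of even size, it does not contain zero.

### 4.2 Two open channels

Multiply the second channel by $i$, so that $W_{12}$ becomes real. Equation (13) is then generated by the Hamiltonian $W_{12}q_1q_2/\sqrt{s_1s_2}$. Reflection of the strip gives $\Delta_{12}=0$, so the drift only rotates each channel.

We shall use the following fact for general $\ell$.

(∗) *The products $zz'$, with $z\in\{q_j,p_j:j<\ell\}$ and $z'\in\{q_\ell,p_\ell\}$, generate ${\rm sp}(2\ell,\mathbb R)$ under Poisson brackets.*

Indeed, $\{q_jz',p_jz'\}=z'^2$, $\{q_\ell^2,p_\ell^2\}=4q_\ell p_\ell$ and $\{zq_\ell,\tilde zp_\ell\}=z\tilde z+\{z,\tilde z\}q_\ell p_\ell$.

The noise oscillates with frequencies $\pm k_1\pm k_2$, which are distinct modulo $2\pi$ unless $k_1+k_2=\pi$. When they are distinct, the four products in (∗) have independent noises, each of variance

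$$D=\frac{\sigma_{12}^2}{4s_1s_2}.$$

Lemma 3 therefore applies. Apart from the rotations, Eq. (10) reads

$$da_1=i(a_2\,d\zeta'+b_2\,d\zeta),\qquad da_2=i(a_1\,d\bar\zeta'+b_1\,d\zeta), \tag{15}$$

where $\zeta,\zeta'$ are independent complex Brownian motions with $|d\zeta|^2=|d\zeta'|^2=D\,dt$.

The form $a_1\wedge a_2$ has Itô drift $D\,a_1\wedge a_2$, and its martingale part involves only $d\zeta$. The rotations add an imaginary constant to the drift coefficient. By Lemma 4, $\Gamma_1+\Gamma_2=D$.

The top exponent follows from Khasminskii's reduction, as used for coupled oscillators in Ref. 15. For a real solution, $r_j=|a_j|^2$ obey

$$dr_1=2Dr_2\,dt+2\sqrt{Dr_1r_2}\,d\beta_1,\qquad dr_2=2Dr_1\,dt+2\sqrt{Dr_1r_2}\,d\beta_2,$$

with independent standard Brownian motions. Thus $\rho=\log(r_1/r_2)$ has no drift, and $d\rho^2=8D\cosh\rho\,dt$. A driftless diffusion on the line does not explode. This one is ergodic, with density $1/(\pi\cosh\rho)$.

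The drift of $\log(r_1+r_2)$ is $2D-2D/(1+\cosh\rho)$. Therefore

$$\Gamma_1=\frac D\pi\int_{-\infty}^\infty\frac{d\rho}{1+\cosh\rho}=\frac{2D}\pi,\qquad\Gamma_2=\Big(1-\frac2\pi\Big)D. \tag{16}$$

An analogous factor, $1-1/\pi$, is known for two chains with site disorder (see Ref. 16).

The condition $k_1+k_2=\pi$ means $E=(\mu_1+\mu_2)/2$. This lies in $(E_3,E_2)$ only for $M=3$, where $E=1/\sqrt2$. There $\mathcal N$ contains both real components of $a_1\bar a_2$, but only one of $a_1a_2$. The drift rotates $a_1a_2$ at a rate proportional to $\Delta_{11}+\Delta_{22}$. From $g_3=\sqrt2$, $\sigma_{13}^2=1$ and $\sigma_{23}^2=\frac12$, this sum equals $\sqrt2\ne0$. The missing component is thus generated by ${\rm ad}\,Y_\circ$, and Lemma 3 still applies.

### 4.3 One open channel

Here $\ell=1$, and the first-order term vanishes. Since $\mu_1-\mu_2\le2$, we have $0<k_1<\pi/2$.

The matrix $R=U_1(1+w^2\Delta_{11}\tau)$ is the free transfer matrix at energy $E-w^2\Delta_{11}$. We use the coordinates (12) at this energy, so that $R$ is unitary. Then

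$$A_n=R\big(1+w^2X_n+w^3B_n^{(3)}+w^4Y_n+O(w^5)\big),\qquad X_n=B_n^{(2)}-\Delta_{11}\tau,$$

with $\mathbb E_{n-1}X_n=0$.

The coefficient $B_n^{(3)}$ is odd in the disorder, so it has mean zero. We remove its conditional mean by Gordin's martingale construction. The series

$$Z_n=-\sum_{j\ge0}R^{-j}\big(\mathbb E_{n-1}B^{(3)}_{n+j}\big)R^j$$

converges and has short memory. Replacing $A_n$ by $(1+w^3Z_{n+1})^{-1}A_n(1+w^3Z_n)$ preserves the exponents. Up to $O(w^5)$, it changes $B_n^{(3)}$ into $B_n^{(3)}+Z_n-R^{-1}Z_{n+1}R$, whose conditional mean vanishes. Lemma 2 now applies with $\varepsilon=w^4$, and the cubic term does not contribute to $C_*$.

By Eq. (8), $X_n$ is real and traceless in the coordinates $(q,p)$. As $w\to0$, its $ab$ entry tends to $\tau_{ab}\,\chi_n(k_1)$, where $|\tau_{ab}|=1/(2s_1)$ and

$$\chi_n(k)=Q_{11}(n)+\omega_n^TG_0\omega_n-\Delta_{11}+2\sum_{r\ge1}e^{-ikr}\omega_n^TG_r\omega_{n-r}. \tag{17}$$

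Here $Q_{11}(n)=-\sum_m\phi_1(m)\phi_1(m+1)\omega_{n,m}^2$. Terms with different $r$ are uncorrelated, so $\mathbb E|\chi_n(k)|^2=\Omega$.

Since $e^{2ik_1}\ne1$ and $e^{4ik_1}\ne1$, the averaged drift is diagonal and the limit has the form

$$da=(\kappa\,dt+i\,d\beta_0)\,a+b\,d\zeta,\qquad|d\zeta|^2=D\,dt,\qquad D=\frac{\Omega}{4s_1^2}.$$

The Brownian motion $\beta_0$ is real and independent of $\zeta$, with some variance $D_0$.

We need not compute $Y_n$. By the last assertion of Lemma 1, the limit preserves $|a|^2-|b|^2$, which forces $2{\rm Re}\,\kappa+D_0=D$. Up to a scalar phase it lies in ${\rm SU}(1,1)$, whose Lie algebra is generated by the two components of the noise $\zeta$. Lemma 3 thus applies.

For the solution starting from $(a,b)=(1,0)$ we have $|b|<|a|$, and Itô's formula for $\log|a|$ gives

$$\Gamma_1={\rm Re}\,\kappa+\frac{D_0}2=\frac D2=\frac{\Omega}{8\sin^2k_1}.$$

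### 4.4 Internal band edges

Let $E=E_\ell+xw^2$ and $\varepsilon=w$. In the channel that is opening, use

$$u=\varepsilon^{1/2}\psi_{n,\ell},\qquad p=\varepsilon^{-1/2}(\psi_{n,\ell}-\psi_{n-1,\ell}).$$

The free step is $p\to p+\varepsilon^{-1}(E-E_\ell)u$, followed by $u\to u+\varepsilon p$. Equation (13) remains valid with $s_\ell=\varepsilon$.

This change of coordinates enlarges the $pu$ entry of a matrix by $O(\varepsilon^{-1})$ and every other entry by at most $O(\varepsilon^{-1/2})$. The terms of Lemma 1 consequently enter as follows.

- The couplings $wW_{j\ell}$, $j<\ell$, have size $\sqrt\varepsilon$ and form the noise. They become real when channel $\ell$ is multiplied by $i$.
- The couplings $wW_{jk}$, $j,k<\ell$, have size $\varepsilon$ and mean zero.
- The $pu$ entry of $w^2B_n^{(2)}$ has size $\varepsilon$ and mean $-\varepsilon\Delta_{\ell\ell}$.
- All other terms are $o(\varepsilon)$. It is essential here that $W_{\ell\ell}=0$.

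We apply Lemma 2 with $R$ equal to the free rotation on the open channels and the identity on $(u,p)$. The $k_j$, $j<\ell$, are distinct and lie in $(0,\pi)$, so the limit is

$$\begin{aligned}du&=p\,dt,\qquad dp=yu\,dt+\tfrac12\sum_{j<\ell}(a_j\,d\bar\zeta_j+b_j\,d\zeta_j),\\da_j&=iu\,d\zeta_j,\qquad db_j=-iu\,d\bar\zeta_j.\end{aligned} \tag{18}$$

Here $y=x-\Delta_{\ell\ell}$. The $\zeta_j$ are independent complex Brownian motions with $|d\zeta_j|^2=2D_j\,dt$ and $D_j=\sigma_{j\ell}^2/(2s_j)$.

The noise Hamiltonians are $uq_j$ and $up_j$. Their brackets with the drift Hamiltonian $(p^2-yu^2)/2$ give $pq_j$ and $pp_j$. By (∗) and Lemma 3, the exponents converge and $\Gamma_1>\dots>\Gamma_\ell>0$.

To obtain their sum, put $D=\sum_jD_j$. Choose $\kappa^2=y-iD$ with ${\rm Re}\,\kappa>0$, so that ${\rm Im}\,\kappa<0$. The conserved current is proportional to

$$\frac{|p+\kappa u|^2-|p+\bar\kappa u|^2}{|{\rm Im}\,\kappa|}+\sum_{j<\ell}\big(|a_j|^2-|b_j|^2\big).$$

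Consider $\Xi=(p+\kappa u)\wedge a_1\wedge\dots\wedge a_{\ell-1}$. Its martingale terms in $d\bar\zeta_j$ vanish, since they contain $a_j$ twice. The Itô product of $\frac12a_jd\bar\zeta_j$ with $iu\,d\zeta_j$ contributes $-iD_j\,u\wedge a_1\wedge\dots\wedge a_{\ell-1}\,dt$. The total drift is therefore

$$\big(\kappa p+(y-iD)u\big)\wedge a_1\wedge\dots\wedge a_{\ell-1}=\kappa\,\Xi .$$

Lemma 4 gives Eq. (7), which proves Theorem 2(c).

For part (d), channel $\ell$ is open, with $w\ll s_\ell\ll1$ and $s_\ell\sim\sqrt{E_\ell-E}$. Use Eq. (12) in all central channels, and take $\varepsilon=w^2/s_\ell$ and $R=T_c$. The same counting shows that only the $W_{j\ell}$ contribute to the noise, and only $\Delta_{\ell\ell}$ to the drift. The remainder is $O(w^3/s_\ell)=o(\varepsilon)$.

Since $k_\ell/\varepsilon\to\infty$, the rotation of channel $\ell$ averages out in Eq. (9). The limit has independent noises of variance $\sigma_{j\ell}^2/(4s_j)$ on the products in (∗), and its drift is a rotation. Lemma 3 gives $c_\ell>0$, and Eq. (16) gives $c_2$.

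### 4.5 The external band edge

We use the same coordinates $(u,p)$, now with $\ell=1$. The $pu$ entry of a matrix $B$ is $\varepsilon^{-1}(1,-1)B(1,1)^T$. At $E_1$, both $(1,-1)$ and $(1,1)^T$ are fixed by $U_1$. By Eq. (8), the $pu$ entry of $B_n^{(2)}$ is then $-\varepsilon^{-1}(\Delta_{11}+\chi_n)$, where $\chi_n=\chi_n(0)$ is real and has variance $\Omega$.

For Theorem 2(b), take $\varepsilon=w^{4/3}$. One step becomes

$$u\to u+\varepsilon p,\qquad p\to p+(\varepsilon y-\sqrt\varepsilon\,\chi_n)u,$$

with errors $O(w^{5/3})=o(\varepsilon)$. The limit is the white-noise equation $u''=(y+\sqrt\Omega\,\dot\beta)u$. Its noise and drift satisfy the hypothesis of Lemma 3 for ${\rm Sp}(2,\mathbb R)$. Its exponent is known to be the right side of Eq. (6) [4,17].

For Theorem 2(a), take $\varepsilon=w$ and $y=x-\Delta_{11}$. Then

$$A_n=1+\varepsilon\begin{pmatrix}0&1\\y-\chi_n&0\end{pmatrix}+O(\varepsilon^2).$$

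If $y\le0$, the upper bound of Lemma 2 gives $\gamma_M/w\to0$.

If $y=\kappa^2$ with $\kappa>0$, the limit in these coordinates is deterministic and violates Eq. (11). We instead use $v_+=p+\kappa u$ and $v_-=\sqrt\varepsilon\,(p-\kappa u)$. The remainder becomes $O(\varepsilon^{3/2})$, and Lemma 2 applies with limit

$$dv_+=\kappa v_+\,dt+\frac{\sqrt\Omega}{2\kappa}\,v_-\,d\beta,\qquad dv_-=-\kappa v_-\,dt.$$

Now $v_+(t)=e^{\kappa t}[v_+(0)+v_-(0)N_t]$, where $N_t$ is a real Gaussian whose variance is bounded above and below for $t\ge1$. The mean logarithm of the modulus of the bracket is bounded uniformly over unit initial vectors. Hence Eq. (11) holds, with $\Gamma_1=\kappa$.

It remains to check that $\Delta_{11}<0$ at $E_1$. A diagonal gauge transformation turns $h_n$ into $h^0$, so the second-order shift of the eigenvalue $\mu_1$ vanishes. With $\delta_h=\mu_1-\mu_h$, its average gives $\mu_1/2=\sum_{h\ge2}\sigma_{1h}^2/\delta_h$. Therefore

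$$-\Delta_{11}=\sum_{h\ge2}\sigma_{1h}^2\Big(\frac1{\delta_h}-\frac1{\sqrt{\delta_h^2+4\delta_h}}\Big)>0 .$$

This completes the proofs of Theorems 1 and 2. ∎

## 5. Comparison with earlier predictions for two wires

For $M=2$ we have $\sigma_{12}^2=1$, $E_1=3$ and $E_2=1$. The leading behavior inside the band is

$$\gamma_2\simeq\frac{(1-2/\pi)\,w^2}{\sqrt{(1-E^2)(9-E^2)}}\qquad(0<E<1),$$

$$\gamma_2\simeq\frac{(m_4-1)(g_2-\frac12)^2+4g_2^2/(\lambda_2^2-1)}{2(3-E)(1+E)}\,w^4\qquad(1<E<3).$$

At $E=3+xw^2$ with $x\ge0$, Theorem 2(a) gives $\gamma_2/w\to\sqrt{x+\frac12(1-1/\sqrt3)}$. The first two terms at large $x$ reproduce Eq. (20) of Ref. 1, provided that $w$ there is read as the half-width $w_1=\sqrt3\,w$ of the uniform distribution.

With the same reading, Eq. (21) of Ref. 1 predicts $\gamma_2\simeq w^2/(4\sqrt{1-E})$ just below the internal edge. By Eq. (16), this is in fact the sum $\gamma_1+\gamma_2$. The true $\gamma_2$ is smaller by the factor $1-2/\pi\approx0.36$. This agrees with the observation in Ref. 1 that the theoretical curve lies well above the data.

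Theorem 2(d) also shows how the exponent $4/3$ can appear to hold. At $E=1+x'w^{4/3}$ with fixed $x'<0$, it gives $\gamma_2\propto w^{4/3}/\sqrt{-x'}$, so data on this side of the edge do collapse in the variable $x'$. However, the divergence at $x'=0$ is not rounded on that scale. It is rounded only for $|E-1|\sim w^2$, and at $E=1$ the ratio $\gamma_2/w^{4/3}$ diverges as $w^{-1/3}$.

## 6. Conclusions

We have found the leading weak-disorder behavior of the localization length of the random flux strip, for every fixed width and every energy. The sequence of exponents is

$$\eta=0,\ 1,\ 4,\ 1,\ 2,\ 1,\ 2,\dots, \tag{19}$$

apart from the known divergence of $\xi$ at the center of the band for odd width. Equation (19) corrects Eq. (1) at every internal band edge and establishes its other entries. A $4/3$ law with a finite scaling function does occur, in a window of width $w^{8/3}$ around the shifted external edge.

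Some questions remain. The functions $f_\ell$ and the amplitudes in the last line of Theorem 1 are characterized as exponents of explicit diffusions, but we have no closed form for them. We have not treated the crossover $w^2\ll E-E_\ell\ll1$ on the closed side of an internal edge. Finally, our limits are not uniform in $M$, so they do not decide the behavior of the two-dimensional system.

## References

1. Y. Rutman, M. Feingold and Y. Avishai, Phys. Rev. B **53**, 9634 (1996); cond-mat/9507022. Equation numbers refer to the preprint.
2. B. Derrida, K. Mecheri and J. L. Pichard, J. Physique **48**, 733 (1987).
3. Y. Avishai and J. M. Luck, as described in Ref. 1 (Ref. 9 there).
4. B. Derrida and E. Gardner, J. Physique **45**, 1283 (1984).
5. C. Sadel and H. Schulz-Baldes, math-ph/0702051.
6. H. Schulz-Baldes, math-ph/0405018.
7. C. Sadel and H. Schulz-Baldes, Ann. Probab. **38**, 2224 (2010).
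8. C. Sadel and B. Virág, arXiv:1411.1040.
9. A. Grabsch, arXiv:2611.34455.
10. R. Drogin, arXiv:2608.22543.
11. T. G. Kurtz and P. Protter, Ann. Probab. **19**, 1035 (1991).
12. Y. Benoist and J.-F. Quint, *Random Walks on Reductive Groups* (Springer, 2016), Chapters 4 and 10.
13. I. Ya. Goldsheid and G. A. Margulis, Russian Math. Surveys **44**(5), 11 (1989).
14. J. Miller and J. Wang, Phys. Rev. Lett. **76**, 1461 (1996); C. Mudry, P. W. Brouwer and A. Furusaki, Phys. Rev. B **59**, 13221 (1999).
15. S. T. Ariaratnam and W.-C. Xie, J. Appl. Mech. **59**, 664 (1992).
16. D. Weinmann and S. N. Evangelou, arXiv:1406.6594.
17. B. I. Halperin, Phys. Rev. **139**, A104 (1965); A. Comtet, J. M. Luck, C. Texier and Y. Tourigny, arXiv:1208.6430.
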